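\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\Sd}{\mathfrak{S}_d}
\newcommand{\om}{\omega}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{question}[theo]{Question}

\begin{document}

\title[Hurwitz spaces with many components]
{Hurwitz spaces with simple branch points and arbitrarily many components}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A covering of the projective line with monodromy group $\Sd$ is determined topologically by its branching type, provided that the number of simple branch points is large with respect to the degree $d$.

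We show that this fails with one, two or three simple branch points, already for rational functions. The number of components of the Hurwitz space can then grow like $d$, $d^2$ and $d^3$ respectively.

The components are put in bijection with the orbits of a finite group on the vectors of given norm in the lattice $D_4$, $E_6$ or $E_8$, and in the last case we count them exactly. We also show that the uniqueness theorem of Gabai and Kazez does not extend to orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with the classical problem of deciding when a branched covering of the Riemann sphere is determined, up to homeomorphisms, by its branching type. We begin by recalling the setting and the known invariants.

Let $X$ be a compact connected Riemann surface, and let $f\colon X\to\PP^1$ be a holomorphic map of degree $d$ with $r$ branch points. By Riemann's existence theorem $f$ is described by its branch points and by a vector
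$$
(c_1,\dots,c_r)\in\Sd^{\,r},\qquad c_1\cdots c_r=1,
$$
whose entries generate a transitive group, the \emph{monodromy group} of $f$.

The first invariant is numerical.

\begin{defin}
The {\bf branching type} $\tau$ of $f$ is the unordered list of the cycle types of $c_1,\dots,c_r$. A branch point is {\bf simple} if the corresponding $c_i$ is a transposition, and {\bf special} otherwise.

The {\bf Hurwitz space} $\sH(\tau)$ is the space of isomorphism classes of coverings of type $\tau$. We denote by $\sH^{\Sd}(\tau)$ the union of those components on which the monodromy group is $\Sd$.
\end{defin}

The connected components of $\sH(\tau)$ correspond to the orbits of the braid group on the above vectors, taken up to conjugation. They also correspond to the classes of coverings under orientation preserving homeomorphisms of source and target (see \cite[Ch.~5]{LZ}).

The second invariant is the monodromy group. A primitive group containing a transposition is the full symmetric group. Hence, as soon as there is one simple branch point, either $f$ is a composition of two maps of smaller degree, or its monodromy group is $\Sd$.

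The third invariant is homological. It is the lifting invariant, which takes values in a torsor under a quotient of the Schur multiplier (see the appendix to \cite{FV}, and \cite{Debes} for a recent survey). For coverings with group $\Sd$ and a simple branch point it gives nothing new, since $H_2(\Sd,\ZZ)$ is generated by the class of a pair of disjoint transpositions.

So a single simple branch point leaves an indecomposable covering with no classical invariant other than $\tau$. Without special points there is indeed no other invariant, even over a base of higher genus. The following theorem is due to L\"uroth, Clebsch and Hurwitz for the sphere (see \cite{Hurwitz}); the general case had been conjectured by Berstein and Edmonds \cite{BE}.

\begin{theo}[Gabai--Kazez \cite{GK}]\label{GK}
Two branched coverings of the same degree between two given closed oriented surfaces, which have only simple branch points and are surjective on fundamental groups, are topologically equivalent.
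\end{theo}

Observe that over a base of positive genus two simple branch points are enough here, however large the degree is.

Over the sphere, Natanzon \cite{Nat} and Kluitmann \cite{Klu} allowed one special point, and Wajnryb \cite{Waj} treated two. Wajnryb also showed that with three special points the branching type alone is no longer a complete invariant. Liu and Osserman \cite{LO} proved connectedness in genus $0$ when every $c_i$ is a cycle. For arbitrary special points there is the following effective theorem of Conway--Parker type.

\begin{theo}[Kulikov \cite{Kul}]\label{Kul}
If $\tau$ contains at least $3(d-1)$ simple branch points, then $\sH^{\Sd}(\tau)$ has at most one component.
\end{theo}

The gap between Theorems \ref{GK} and \ref{Kul} leads to the following question.

\begin{question}\label{Q}
Is $\sH^{\Sd}(\tau)$ connected whenever $\tau$ contains one simple branch point, or at least whenever it contains two or three? If not, is the number of its components bounded?
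\end{question}

We answer both parts in the negative. For $w\in\{1,2,3\}$ and $k\ge 2$, let $\tau_{k,w}$ be the type of degree $d=6k$ which consists of the three partitions
\begin{equation}\label{type}
(2^{3k}),\qquad (3^{2k}),\qquad (6^{k-1},\,4-w,\,1^{w+2})
\end{equation}
and of $w$ simple branch points. By the Riemann--Hurwitz formula $X$ has genus $0$, so these coverings are rational functions.

\begin{theo}\label{intro}
Let $w\in\{1,2,3\}$. As $k$ runs through the primes congruent to $1$ modulo $3$, the number of components of $\sH^{\Sd}(\tau_{k,w})$ lies between two positive constant multiples of $d^{\,w}$.
\end{theo}

We know of no earlier family with monodromy group $\Sd$ and a simple branch point in which the number of components is unbounded.

In fact we classify the components for every $k$. For $w=3$ they correspond to the orbits of the complex reflection group $G_{32}$ on the vectors of norm $2k$ in the lattice $E_8$, and Theorem \ref{maintheo} gives a closed formula for the number of those with group $\Sd$. For instance, there are exactly three topological types of indecomposable rational functions of degree $30$ with three simple critical values and special fibres $(2^{15})$, $(3^{10})$, $(6^4,1^6)$.

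A second construction shows that Theorem \ref{GK} becomes false if the base is an orbifold, namely the sphere with three cone points of order $3$.

\begin{theo}\label{orbifold}
Let $k\ge5$ be prime and $d=3k$. Let $\tau'_k$ consist of three partitions $(3^k)$ and two simple branch points, so that $X$ has genus $2$. Then $\sH^{\Sd}(\tau'_k)$ has at least $(k-1)/3$ components.
\end{theo}

The proof of Theorem \ref{intro} regards a function of type $\tau_{k,w}$ as a section of a rational elliptic surface, and relies on Shioda's theory of Mordell--Weil lattices \cite{Shioda,OS}. The passage between such sections and polynomial identities involving a square and a cube was used by Shioda \cite{ShDS} in the study of Davenport--Stothers triples. Euclidean orbifolds were applied to the \emph{existence} of coverings by Pascali and Petronio \cite{PP}, and Thurston \cite{Thurston} described triangulations of the sphere by vectors in Eisenstein lattices. The finite monodromy groups that we meet are classical (see \cite{McM}). What we add is that these lattices separate, and indeed classify, components of Hurwitz spaces.

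Our method stops at three simple branch points, for the reason explained in Section \ref{flat}. We do not decide whether four always suffice for the connectedness of $\sH^{\Sd}(\tau)$.

\section{The $\lambda$-invariant}

In this section we attach to a covering of type $\tau_{k,w}$ an orbit of lattice vectors, and we show that it is constant on the components of the Hurwitz space. We then describe it in terms of flat geometry.

Throughout, $\om=e^{2\pi i/3}$ and $\sO=\ZZ[\om]$. This is a principal ideal domain with unit group $\mu_6$ and norm $N(\alpha)=|\alpha|^2$. We fix $w\in\{1,2,3\}$ and put $a:=4-w$. The space of rational functions of degree $d$ is denoted by $\Rat_d$.

\begin{defin}
For $k\ge2$, let $\sR_k\subset\Rat_{6k}$ be the set of functions of type $\tau_{k,w}$ for which the partitions \eqref{type} lie over $0$, $1$ and $\infty$ respectively.
\end{defin}

The three special points have different cycle types, so a unique automorphism of the target brings them to $0,1,\infty$. As ${\rm PGL}_2(\CC)$ is connected, the components of $\sH(\tau_{k,w})$ are in natural bijection with those of $\sR_k$.

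\begin{defin}
Let $U$ be the space of binary sextic forms having one root of multiplicity $a$ and $6-a$ further roots, all simple. For $F\in U$ let $W_F\to\PP^1$ be the projective Weierstrass surface
$$
y^2=x^3+F,
$$
where $x$ and $y$ take values in the line bundles of degree $2$ and $3$. Let $O$ be its section at infinity and $\MW(F)$ its group of sections. A section is {\bf narrow} if it lies in the smooth locus of $W_F$.
\end{defin}

The space $U$ is a connected complex manifold of dimension $w+4$. If $a=1$, then $W_F$ is smooth. If $a=2$ or $3$, it has exactly one singular point, of type $A_2$ or $D_4$. This is the point $x=y=0$ over the multiple root, and there $W_F$ has the equation $y^2=x^3+t^a$ in local coordinates depending holomorphically on $F$. Hence the minimal resolutions $S_F$ form a smooth proper family of rational elliptic surfaces over $U$.

Let $\Lambda_F\subset H_2(S_F,\ZZ)$ be the orthogonal complement of $O$ and of all the components of fibres. We endow it with the negative $\langle\ ,\ \rangle$ of the intersection form, and call $\langle v,v\rangle$ the \emph{norm} of $v$. We shall use the following facts.

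\begin{theo}[Shioda \cite{Shioda}, Oguiso--Shioda \cite{OS}]\label{MW}
The lattice $\Lambda_F$ is isometric to $D_4$, $E_6$, $E_8$ for $w=1,2,3$ respectively. There is a natural isomorphism of $\MW(F)$ onto the dual lattice $\Lambda_F^*$, under which the narrow sections correspond to $\Lambda_F$. A narrow section $P\neq O$ is sent to
$$
v_P=[P]-[O]-(P\cdot O+1)\,[{\rm fibre}],
$$
a vector of norm $2+2\,P\cdot O$.
\end{theo}

The automorphism $(x,y)\mapsto(\om x,y)$ makes $\MW(F)$ and $\Lambda_F$ into $\sO$-modules, with $\om$ acting as an isometry. The $\Lambda_F$ form a local system of $\sO$-modules on $U$. We fix a base point of $U$, write $\Lambda$ for the lattice there, and let
$$
G\subset {\rm O}(\Lambda)
$$
be the monodromy group of this local system. It commutes with $\om$, and it is \emph{finite} because $\Lambda$ is definite.

\begin{lemma}\label{ABC}
Let $F\in U$ and $k\ge1$. The narrow sections of norm $2k$ are exactly the sections $x=A/C^2$, $y=B/C^3$, where $A,B,C$ are forms of degrees $2k$, $3k$, $k-1$ such that
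\begin{equation}\label{abc}
B^2=A^3+FC^6,\qquad \gcd(B,FC)=1 .
\end{equation}
For such a section $P$, the function $f_{F,P}:=y^2/F$ has degree $6k$, and
\begin{equation}\label{f}
f_{F,P}=\frac{B^2}{FC^6},\qquad f_{F,P}-1=\frac{A^3}{FC^6}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P\ne O$ be any section. Where $P$ meets $O$ with multiplicity $m$, the coordinates $x$ and $y$ have poles of order $2m$ and $3m$; elsewhere they are regular. So the sections with $P\cdot O=k-1$ are given by the solutions of $B^2=A^3+FC^6$ of the stated degrees with $\gcd(B,C)=1$.

A common root of $B$ and $F$ is then a root of $A$ and not of $C$. By the equation it is a multiple root of $F$. Thus $B$ and $F$ have a common root if and only if $P$ passes through a singular point of $W_F$. The first assertion now follows from Theorem \ref{MW}, and the second from \eqref{abc}.
\end{proof}

\begin{defin}
For $k\ge1$, let $M_k$ be the set of pairs $(F,P)$ with $F\in U$ and $P$ a narrow section of norm $2k$. We identify it with the finite unramified covering of $U$ formed by the vectors of norm $2k$ in the local system $(\Lambda_F)$, and we set
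$$
\Phi\colon M_k\to\Rat_{6k},\qquad \Phi(F,P):=f_{F,P}.
$$
\end{defin}

Thus $M_k$ is a complex manifold of dimension $w+4$. Its components correspond to the $G$-orbits on
$$
\Lambda[2k]:=\{v\in\Lambda \mid \langle v,v\rangle=2k\}.
$$

\begin{lemma}\label{Phi}
\begin{itemize}
\item[(i)] A continuous family of solutions $(F,A,B,C)$ of \eqref{abc}, with $F\in U$, defines a continuous map to $M_k$.
\item[(ii)] The map $\Phi$ is holomorphic.
\item[(iii)] The non-empty fibres of $\Phi$ are the orbits of the action $(F,x,y)\mapsto(u^6F,u^2x,u^3y)$ of $\CC^*$. In particular they are connected.
\item[(iv)] For $k\ge2$ the image of $\Phi$ contains $\sR_k$, and $\Phi$ has continuous local sections over $\sR_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In homogeneous fibre coordinates the section is $(AC:B:C^3)$. These maps from $\PP^1$ to the smooth locus of $W_F$ vary continuously, so their homology classes form a flat section of the local system.

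(ii) A section is a smooth rational curve of self-intersection $-1$. By Kodaira's stability theorem \cite{Kod} it extends to a holomorphic family of curves on the nearby surfaces $S_F$, and these are the narrow sections in the same homology class. Hence $A,B,C$ can locally be chosen to depend holomorphically on the point of $M_k$.

(iii) The roots of $F$ have multiplicity less than $6$. So the orders of the poles of $f=f_{F,P}$, read modulo $6$, determine $F$ up to a scalar. Once $F$ is fixed, the equations $y^2=fF$ and $x^3=(f-1)F$ determine $(x,y)$ up to the action of $\mu_6\subset\CC^*$. The orbits are connected by (i).

(iv) Write $f\in\sR_k$ as a quotient $N_1/N_2$ of coprime forms. The partitions \eqref{type} say that $N_1=B^2$, $N_1-N_2=A^3$ and $N_2=FC^6$, with $F\in U$. Hence $f$ is in the image of $\Phi$. When $f$ moves in $\sR_k$, the points of the three special fibres move continuously and keep their multiplicities. So $F,A,B,C$ can locally be chosen continuously, and (i) applies.
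\end{proof}

\begin{defin}
For $f\in\sR_k$, let $\lambda(f)\in\Lambda[2k]/G$ be the orbit corresponding to the component of $M_k$ which contains $\Phi^{-1}(f)$.
\end{defin}

By parts (iii) and (iv) of the lemma, $\lambda$ is well defined and locally constant. We obtain a map
\begin{equation}\label{lambda}
\lambda\colon\pi_0(\sH(\tau_{k,w}))=\pi_0(\sR_k)\longrightarrow\Lambda[2k]/G .
\end{equation}

\subsection{A geometric interpretation of $\lambda(f)$}\label{flat}

This subsection is not used in the proofs. The sphere with cone points of orders $2,3,6$ is the flat orbifold $\CC/(\sO\rtimes\mu_6)$. Pull its metric back by $f\in\sR_k$. The result is a flat sphere with cone angle $m\pi/3$ at a root of $F$ of multiplicity $m$, and with cone angle $4\pi$ at each of the $w$ remaining critical points.

Moving the simple branch points only moves the points of angle $4\pi$, and leaves the holonomy of the metric unchanged. The translation part of this holonomy is a twisted cohomology class, and $\lambda(f)$ records it up to change of marking.

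The marking has only a finite effect because the surface $S_F$ has geometric genus $0$. To gain more simple branch points in the same way, one has to take $F$ of degree $12$ or more. The geometric genus is then positive and the lattice is indefinite.

\section{The main Theorem}

We now give the precise form of Theorem \ref{intro}. Let $\chi$ be the non-trivial Dirichlet character modulo $3$, and put
$$
J_m(k):=k^m\prod_{p\mid k}\Bigl(1-\frac1{p^m}\Bigr),\qquad
J_m^\chi(k):=k^m\prod_{p\mid k}\Bigl(1-\frac{\chi(p)}{p^m}\Bigr).
$$
Put also $b(k):=1$ if $k$ is odd, $b(k):=1/3$ if $k\equiv2\pmod 4$, and $b(k):=0$ if $4\mid k$.

\begin{theo}\label{maintheo}
Let $n_w(k)$ be the number of components of $\sH^{\Sd}(\tau_{k,w})$, where $d=6k$.
\begin{itemize}
\item[(a)] Let $k\equiv1\pmod 3$ be prime, and let $\rho=24,72,240$ for $w=1,2,3$ respectively. Then
$$
\frac{\rho\,(k^w-1)}{|{\rm O}(\Lambda)|}\ \le\ n_w(k)\ \le\ \rho\,(k^w-1).
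$$
\item[(b)] For every $k\ge3$,
$$
648\,n_3(k)=J_3^\chi(k)+3\bigl(9-\chi(k)\bigr)J_2(k)+\bigl(48\chi(k)^2+135\,b(k)\bigr)J_1^\chi(k).
$$
\end{itemize}
\end{theo}

The first values are the following.
$$
\begin{array}{c|ccccccccc}
d&18&24&30&36&42&48&54&60&66\\ \hline
n_3(d/6)&1&1&3&2&4&4&6&7&11
\end{array}
$$

\begin{defin}
A vector $v\in\Lambda$ is {\bf indivisible} if it does not belong to $\alpha\Lambda^*$ for any non-unit $\alpha\in\sO$.
\end{defin}

When $w=3$, let ${\rm U}(\Lambda)$ be the centralizer of $\om$ in ${\rm O}(\Lambda)$, which is the Weyl group of $E_8$. By Springer's theory of regular elements \cite{Springer}, ${\rm U}(\Lambda)$ is a complex reflection group on $V:=\Lambda\otimes\RR\cong\CC^4$ with degrees $12,18,24,30$. It is the group $G_{32}$, of order $155520$. By the formula of Shephard and Todd \cite{ST},
\begin{equation}\label{ST}
\begin{split}
\sum_{g\in{\rm U}(\Lambda)}t^{\,4-\dim_\CC V^g}&=(1+11t)(1+17t)(1+23t)(1+29t)\\
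&=1+80\,t+2310\,t^2+\cdots
\end{split}
\end{equation}
The $240$ roots of $\Lambda$ span $40$ complex lines, and each of these contains a root system $A_2$. The two rotations of order $3$ of such a line, extended by the identity on its orthogonal complement, lie in ${\rm U}(\Lambda)$. By \eqref{ST} these are all the reflections of ${\rm U}(\Lambda)$.

The key point is that $\lambda$ is a complete invariant.

\begin{theo}\label{main}
Let $k\ge2$.
\begin{itemize}
\item[(i)] The map \eqref{lambda} is a bijection.
\item[(ii)] A function $f\in\sR_k$ has monodromy group $\Sd$ if and only if $\lambda(f)$ consists of indivisible vectors.
\item[(iii)] If $w=3$, then $G={\rm U}(\Lambda)$.
\end{itemize}
\end{theo}

\noindent Its proof occupies Section \ref{proof}. Granting it, only a count of lattice vectors remains.

\medskip

\noindent{\it Proof of Theorem \ref{maintheo}.}
By Theorem \ref{main}, $n_w(k)$ is the number of $G$-orbits of indivisible vectors of norm $2k$.

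For an even lattice $L$, let $r(L,k)$ be the number of its vectors of norm $2k$. We use the classical formulas
\begin{equation}\label{theta}
\begin{gathered}
r(E_8,k)=240\sum_{m\mid k}m^3,\qquad
r(E_6,k)=\sum_{m\mid k}\bigl(81\chi(k/m)-9\chi(m)\bigr)m^2,\\
r(D_4,k)=24\sum_{m\mid k,\ 2\nmid m}m,\qquad
r(A_2^2,k)=12\sum_{m\mid k,\ 3\nmid m}m .
\end{gathered}
\end{equation}
They hold because the four theta series (see \cite[Ch.~4]{CS}) lie in the spaces $M_4({\rm SL}_2(\ZZ))$, $M_3(\Gamma_0(3),\chi)$, $M_2(\Gamma_0(2))$ and $M_2(\Gamma_0(3))$, which are spanned by Eisenstein series.

\smallskip

(a) By \eqref{theta}, $\Lambda$ has $\rho$ roots and $\rho(k^w+1)$ vectors of norm $2k$. Suppose that one of the latter equals $\alpha v'$, with $\alpha$ a prime of $\sO$ and $v'\in\Lambda^*$. The norms in $D_4^*$ and in $E_8$ are integers, and those in $E_6^*$ are congruent to $0$ or $4/3$ modulo $2$. Hence $N(\alpha)$ divides $6k$, so it is $3$ or $k$.

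In the first case $v'$ would have norm $2k/3\equiv2/3\pmod2$, which is impossible. In the second case $kv'\in\Lambda$, and $k$ is prime to $[\Lambda^*:\Lambda]$, so $v'$ is a root of $\Lambda$. There are two prime ideals of norm $k$, and no vector of norm $2k$ is divisible by both. Therefore exactly $2\rho$ vectors are divisible and $\rho(k^w-1)$ are indivisible. An orbit has at most $|{\rm O}(\Lambda)|$ elements, and (a) follows.

\smallskip

(b) Now $\Lambda=\Lambda^*=E_8$ and $G={\rm U}(\Lambda)$. For a saturated $\sO$-sublattice $L\subset\Lambda$, let $r^*(L,k)$ be the number of indivisible vectors of norm $2k$ in $L$. By Burnside's lemma,
$$
n_3(k)=\frac1{155520}\sum_{g\in G}r^*(\Lambda^g,k).
$$

By Steinberg's theorem \cite{Steinberg}, the pointwise stabilizer of $V^g$ in $G$ is generated by reflections. Since it contains $g$, the orthogonal complement of $V^g$ is spanned by the root system $\Psi$ which it contains. The system $\Psi$ is cut out by a subspace, so it spans a saturated sublattice of $\Lambda$, whose orthogonal complement is $\Lambda^g$. A root $r$ is not orthogonal to $\om r$, so each irreducible component of $\Psi$ is stable under $\om$. Each component therefore has even rank, and its number of roots is a multiple of $6$.

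We go through the possible complex codimensions of $V^g$. Codimension $0$ gives the term $r^*(E_8,k)$, and codimension $4$ gives nothing.

\emph{Codimension $1$.} There are $80$ such elements. For them $\Psi=A_2$ and $\Lambda^g\cong E_6$.

\emph{Codimension $2$.} Here $\Psi=A_2^2$ or $D_4$, and accordingly $\Lambda^g\cong A_2^2$ or $D_4$. Since $E_6$ has $72$ roots, each of the $40$ root lines is orthogonal to $12$ others. So there are $240$ orthogonal pairs of root lines. As $D_4$ does not contain $A_2^2$, each pair spans a system $\Psi=A_2^2$. The corresponding stabilizer is $(\ZZ/3)^2$, and $4$ of its elements have a fixed space of codimension $2$. We get $960$ elements with $\Lambda^g\cong A_2^2$. By \eqref{ST} there remain $1350$ elements with $\Lambda^g\cong D_4$.

\emph{Codimension $3$.} If $\Lambda^g$ contains an indivisible vector $v$ of norm $2k$, then $\Lambda^g=\sO v$ has determinant $3k^2\ge27$. The system $\Psi$ is one of $A_6$, $D_6$, $E_6$, $A_2+D_4$, $A_2^3$, of determinants $7,4,3,12,27$. Since $\Lambda$ is unimodular, $\ZZ\Psi$ and $\Lambda^g$ have isomorphic discriminant groups. This leaves only $A_2^3$. But its discriminant group $(\ZZ/3)^3$ cannot be that of a lattice of rank $2$. So these elements contribute nothing.

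We conclude that
\begin{equation}\label{burnside}
\begin{split}
155520\,n_3(k)={}&r^*(E_8,k)+80\,r^*(E_6,k)\\
&+960\,r^*(A_2^2,k)+1350\,r^*(D_4,k).
\end{split}
\end{equation}

Every non-zero vector of $L$ has the form $\alpha v$ with $v\in L$ indivisible, and the ideal $\alpha\sO$ is uniquely determined. The zeta function of $\sO$ is $\zeta(s)L(s,\chi)$, hence
$$
\sum_{k\ge1}r(L,k)k^{-s}=\zeta(s)L(s,\chi)\sum_{k\ge1}r^*(L,k)k^{-s}.
$$
By \eqref{theta}, the last series equals, for $L=E_8,E_6,A_2^2,D_4$ in turn,
\begin{gather*}
240\,\frac{\zeta(s-3)}{L(s,\chi)},\qquad
81\,\frac{\zeta(s-2)}{\zeta(s)}-9\,\frac{L(s-2,\chi)}{L(s,\chi)},\\
12\,(1-3^{1-s})\frac{\zeta(s-1)}{L(s,\chi)},\qquad
24\,(1-2^{1-s})\frac{\zeta(s-1)}{L(s,\chi)} .
\end{gather*}
The coefficients of these series are
$$
240\,J_3^\chi(k),\quad 9(9-\chi(k))J_2(k),\quad 12\,\chi(k)^2J_1^\chi(k),\quad 24\,b(k)J_1^\chi(k).
$$
Substituting them in \eqref{burnside} and dividing by $240$ gives (b). \qed

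\section{Proof of Theorem \ref{main}}\label{proof}

The three assertions are proved in three steps.

\subsection*{1st step: each orbit comes from exactly one component}

\begin{prop}\label{step1}
Let $k\ge2$ and let $M$ be a component of $M_k$. Then $M^\circ:=M\cap\Phi^{-1}(\sR_k)$ is non-empty and connected.
\end{prop}

\begin{proof}
The branch divisor of a function $f\in\Rat_d$ is
$$
{\rm Br}(f)=\sum_{z\in\PP^1}\bigl(d-|f^{-1}(z)|\bigr)[z].
$$
It has degree $2d-2$ and depends holomorphically on $f$.

Let $f=f_{F,P}$ with $(F,P)\in M$. By \eqref{f}, the fibres over $0,1,\infty$ have at most $3k$, $2k$ and $(k-1)+(7-a)$ points. Hence
$$
{\rm Br}(f)=3k\,[0]+4k\,[1]+(5k-6+a)[\infty]+D(F,P),
$$
where $D(F,P)$ is effective of degree $4-a=w$. By Lemma \ref{Phi} (ii), the map $D\colon M\to\Sym^w\PP^1$ is holomorphic.

The divisor $D(F,P)$ avoids $0,1,\infty$ exactly when the three bounds are attained, that is, when the special fibres are as in \eqref{type}. Therefore $M\setminus M^\circ=D^{-1}(Z)$, where $Z\subset\Sym^w\PP^1$ is the hypersurface of the divisors which are non-reduced or meet $\{0,1,\infty\}$.

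The group ${\rm GL}_2(\CC)$ acts on $M$ by substitution in binary forms, and its centre acts as in Lemma \ref{Phi} (iii). There are only finitely many isomorphism classes of coverings of degree $d$ with a given branch locus. By Lemma \ref{Phi} (iii), each fibre of $D$ is then a finite union of ${\rm GL}_2(\CC)$-orbits, and has dimension at most $4$.

Since $\dim M=w+4$, the image of $D$ cannot be contained in $Z$. So $M^\circ$ is the complement of a proper analytic subset in the connected complex manifold $M$.
\end{proof}

If $M$ corresponds to the orbit $o\in\Lambda[2k]/G$, then the set of $f\in\sR_k$ with $\lambda(f)=o$ is $\Phi(M^\circ)$. By Proposition \ref{step1} this set is non-empty and connected, which proves (i).

\subsection*{2nd step: the decomposable functions}

Let $E$ be the elliptic curve $y^2=x^3+1$, identified with $\CC/\sO$. The function $q:=y^2\colon E\to\PP^1$ is the quotient by $\mu_6$, and it has ramification indices $2,3,6$ over $0,1,\infty$. Thus $\PP^1=\CC/\Delta$, where $\Delta:=\sO\rtimes\mu_6$ is the $(2,3,6)$ triangle group.

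For $0\ne\alpha\in\sO$, the Latt\`es map $L_\alpha\colon\PP^1\to\PP^1$ is defined by $q\circ\alpha=L_\alpha\circ q$. It has degree $N(\alpha)$, and its critical values lie in $\{0,1,\infty\}$.

\begin{lemma}\label{lattes}
If $f\in\sR_k$ is decomposable, then $f=L_\alpha\circ h$ for a non-unit $\alpha\in\sO$ and a rational function $h$.
\end{lemma}

\begin{proof}
Let $f=g\circ h$ with $\deg g,\deg h\ge2$. A critical value of $g$ has multiplicity at least $\deg h\ge2$ in ${\rm Br}(f)$, so it is not a simple branch point of $f$. Hence $g$ is branched only over $0,1,\infty$.

The ramification indices of $g$ divide those of $f$, so over these three points they divide $2,3,6$. The monodromy of $g$ therefore factors through $\Delta$, and $g$ is isomorphic to $\CC/\Delta'\to\CC/\Delta$ for a proper subgroup $\Delta'$ of finite index.

Since $f$ has a simple pole, so has $g$. This means that $\Delta'$ contains the whole stabilizer in $\Delta$ of some point of $\sO$. After a conjugation we have $\mu_6\subset\Delta'$. Then $\Delta'\cap\sO$ is an ideal $\alpha\sO$, and $\Delta'=\alpha\sO\rtimes\mu_6$. Multiplication by $\alpha$ identifies $\CC/\Delta$ with $\CC/\Delta'$, and it turns $g$ into $L_\alpha$.
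\end{proof}

\begin{prop}\label{step2}
A function $f=f_{F,P}\in\sR_k$ is decomposable if and only if $P\in\alpha\MW(F)$ for some non-unit $\alpha\in\sO$.
\end{prop}

\begin{proof}
Let $K=\CC(t)$. Regard $F$ as a polynomial in $t$, and choose $s\in\overline K$ with $s^6=F$. The map
$$
P=(x,y)\longmapsto\widetilde P:=(x/s^2,\,y/s^3)
$$
is an $\sO$-linear isomorphism of $\MW(F)$ onto
\begin{equation}\label{twist}
\{Q\in E(\overline K)\mid \sigma Q=\epsilon(\sigma)Q\ \text{ for all }\sigma\in\Gal(\overline K/K)\},
\end{equation}
where $\epsilon$ is the $\mu_6$-valued character of the twist. For every section $P\neq O$ we have $q(\widetilde P)=y^2/F\in K$.

If $P=\alpha P'$ with $\alpha$ a non-unit, then $f=L_\alpha\circ h$ with $h=q(\widetilde{P'})$. Since $f$ has a critical value outside $\{0,1,\infty\}$, we have $\deg h\ge2$. So $f$ is decomposable.

Conversely, let $f$ be decomposable, and write $f=L_\alpha\circ h$ as in Lemma \ref{lattes}. Choose $Q\in E(\overline K)$ with $q(Q)=h$. Then $q(\alpha Q)=f=q(\widetilde P)$. After multiplying $Q$ by a unit, we may assume that $\alpha Q=\widetilde P$.

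Let $\sigma\in\Gal(\overline K/K)$. As $q(Q)\in K$, we have $\sigma Q=uQ$ for some $u\in\mu_6$. Applying $\alpha$ we get $\epsilon(\sigma)\widetilde P=u\widetilde P$. The point $\widetilde P$ is not a torsion point, so $u=\epsilon(\sigma)$. Hence $Q$ belongs to \eqref{twist}, and $P\in\alpha\MW(F)$.
\end{proof}

A function in $\sR_k$ has a simple branch point, so its monodromy group is $\Sd$ exactly when it is indecomposable. As $\MW(F)=\Lambda_F^*$, Proposition \ref{step2} proves (ii).

\subsection*{3rd step: the group $G$ for $w=3$}

We know that $G\subset{\rm U}(\Lambda)$. The latter group is generated by the rotations of order $3$ of the $40$ root lines. Assertion (iii) is therefore a consequence of the following lemma.

\begin{lemma}
Let $w=3$. Then $G$ is transitive on the roots of $\Lambda$, and it contains a rotation of order $3$ of a root line.
\end{lemma}

\begin{proof}
For $k=1$ we may take $C=1$ in Lemma \ref{ABC}. Consider the set of pairs $(A,B)$ of forms of degrees $2$ and $3$ such that $F:=B^2-A^3$ has six distinct roots. For such a pair $B$ and $F$ are automatically coprime. This set is Zariski open in $\CC^7$, hence connected. By Lemmas \ref{ABC} and \ref{Phi} (i), it maps continuously onto $M_1$. So $M_1$ is connected, that is, $G$ is transitive on the roots.

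Next, let $F_1(t)$ be a quartic with distinct non-zero roots, and put $F_\eta=(t^2-\eta)F_1(t)$ for small $\eta$. For $\eta\neq0$ this form lies in $U$. For $\eta=0$ the surface has a single singular point, near which, after rescaling $x$ and $y$ by units, the family reads
$$
x^3+t^2-y^2=\eta .
$$
This is the Milnor fibration of an $A_2$ singularity. By the Picard--Lefschetz formula (see \cite[Ch.~1--2]{AGV}), the monodromy around $\eta=0$ is the product of the reflections in two vanishing cycles, which span a lattice $A_2$.

These cycles lie in a small ball, so they are orthogonal to $O$ and to the class of a fibre. The ball can be chosen stable under $x\mapsto\om x$, so their span is stable under $\om$. It is therefore a root line, and the monodromy is a rotation of order $3$ of this line.
\end{proof}

The proof of Theorem \ref{main} is complete. \qed

\section{Proof of Theorem \ref{orbifold}}

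Put $\Delta_3:=\sO\rtimes\mu_3$. We now identify $\PP^1$ with $\CC/\Delta_3=E/\mu_3$, in such a way that the three cone points are $0,1,\infty$.

\subsection*{1st step: the invariant}

Let $f\colon X\to\PP^1$ be a covering of type $\tau'_k$ with monodromy group $\Sd$ and with special points $0,1,\infty$. Let $Y$ be the normalization of $X\times_{\PP^1}E$, and let $\varphi\colon Y\to E$ be the projection, which is $\mu_3$-equivariant.

All the points of $X$ over $0,1,\infty$ have ramification index $3$, so $Y\to X$ is an unramified $\mu_3$-covering. It is connected, since otherwise $f$ would factor through $E$.

The hyperelliptic involution of the genus $2$ curve $X$ acts by $-1$ on $H_1(X,\ZZ)$. Hence it has three lifts $\iota$ to $Y$. They satisfy $\iota\om=\om^{-1}\iota$, and they are conjugate under $\mu_3$. So the subgroup
$$
I(f):=\varphi_*\bigl(H_1(Y,\ZZ)^\iota\bigr)\subset H_1(E,\ZZ)=\sO
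$$
is well defined up to multiplication by $\mu_3$.

When $f$ moves along a path with its special points fixed, $Y$, $\varphi$ and $\iota$ vary continuously. Thus the $\mu_3$-orbit of $I(f)$ is constant.

A path in the Hurwitz space may also permute the three special points. But the automorphisms of $\PP^1$ which permute $0,1,\infty$ lift to the automorphisms $z\mapsto\pm z+c$ of $E$, where $c$ is a fixed point of $\om$. These commute with $\mu_3$ and act by $\pm1$ on $H_1(E,\ZZ)$, so they do not change $I(f)$. The $\mu_3$-orbit of $I(f)$ is therefore an invariant of the components of $\sH^{\Sd}(\tau'_k)$.

\subsection*{2nd step: the examples}

Let $\Gamma\subset\sO$ be a subgroup of index $k$ which is not an ideal. As $k$ is prime, $\Gamma$ generates the unit ideal. The torus $T=\CC/\Gamma$ covers $\PP^1$ with degree $3k$ and with three fibres of type $(3^k)$.

Choose a short segment $\gamma\subset\CC$ which maps injectively to $\PP^1\setminus\{0,1,\infty\}$. Cut $T$ along the images of $\gamma$ and $\om\gamma$, and glue the two slits crosswise. This gives a covering $f_\Gamma\colon X\to\PP^1$ of type $\tau'_k$.

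\begin{lemma}\label{tube}
The monodromy group of $f_\Gamma$ is $\Sd$, and $I(f_\Gamma)=(\om-\om^2)\Gamma$ up to $\mu_3$.
\end{lemma}

\begin{proof}
The monodromy group acts on the set $\Gamma\backslash\Delta_3$. It is generated by the right translations by $\Delta_3$ and by the transposition of the cosets $\Gamma$ and $\Gamma\om$.

A block containing $\Gamma$ has the form $\Gamma\backslash\Delta'$ for a subgroup $\Delta'\supset\Gamma$. If it has more than one element, then it meets its image under the transposition, so it equals that image and contains $\Gamma\om$. Then $\Delta'$ contains $\om$ and the ideal generated by $\Gamma$, hence $\Delta'=\Delta_3$. The group is thus primitive, and equal to $\Sd$.

Choose a disc in $T$ containing both slits. Its boundary divides $X$ into two one-holed tori: the complement $T^\circ$ of the disc, and a handle $H$. The preimage of $T^\circ$ in $Y$ consists of three copies $T_j=\om^jT_0$, and we choose $T_0$ so that $\varphi_*H_1(T_0)=\Gamma$. The preimage of $H$ is a connected torus with three holes. Therefore
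$$
H_1(Y,\ZZ)=H_1(T_0)\oplus H_1(T_1)\oplus H_1(T_2)\oplus H',
$$
where $H'\cong\ZZ^2$ is the first homology of this last torus with its holes filled. The group $\mu_3$ acts freely on the filled torus, hence trivially on $H'$. By equivariance $\varphi_*H'=0$.

All hyperelliptic involutions of a surface of genus $2$ are isotopic, and isotopies lift to $Y$. So we may compute with an involution which preserves $T^\circ$ and $H$. Take the lift $\iota$ which preserves $T_0$. It preserves $H'$, and for $\xi\in H_1(T_0)$ it sends $\om^j\xi$ to $-\om^{-j}\xi$. Hence
$$
H_1(Y,\ZZ)^\iota=\{\om\xi-\om^2\xi\mid\xi\in H_1(T_0)\}\oplus (H')^\iota ,
$$
and the image of this group under $\varphi_*$ is $(\om-\om^2)\Gamma$.
\end{proof}

The group $\sO$ has $k+1$ subgroups of index $k$, and at most two of them are ideals. The others form at least $(k-1)/3$ orbits under $\mu_3$. By Lemma \ref{tube} and the 1st step, different orbits give different components of $\sH^{\Sd}(\tau'_k)$. \qed

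\end{document}
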